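\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb T^d}
\newcommand{\n}{\nabla}
\newcommand{\ot}{\overline\theta}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Mean-field games for harvesting problems:\\ Uniqueness thresholds, multiple equilibria and turnpike estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies when the harvesting Mean Field Game of Kobeissi, Mazari-Fouquer \& Ruiz-Balet has a single equilibrium. We give explicit, non-perturbative conditions for uniqueness in every dimension, for both the time-dependent and the ergodic system. When the agents have a viscosity $\nu>0$, we prove uniqueness for every viable habitat and every positive initial stock if the fishing pressure is at most $ce^{-C/\nu}$. We then construct habitats with several equilibria at arbitrarily small pressure. This solves the non-uniqueness problem left open by these authors and shows that the exponential threshold cannot be avoided. We also derive global exponential turnpike estimates.
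\end{abstract}

\section{Introduction}

\subsection{Scope of the paper}
Kobeissi, Mazari-Fouquer \& Ruiz-Balet \cite{KMR} introduced a Mean Field Game (MFG) in which fishermen compete for a population governed by a logistic reaction-diffusion equation. Their main theorem gives uniqueness of the equilibrium, for all time horizons, under three restrictions. The fishing pressure $\e$ is below an unspecified threshold, the population starts at its unharvested steady state, and either the dimension is one or the resources distribution $K$ is almost constant. They leave open whether uniqueness can fail at all.

Our aim is to find out which of these restrictions are needed. We obtain the following answers.
\begin{enumerate}
\item If the fishermen diffuse, the last two restrictions can be dropped altogether.
\item With or without diffusion, all three can be replaced with explicit inequalities. For instance, ``almost constant'' becomes $\max K\leq129\min K$.
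\item Without diffusion, some restriction on $K$ is necessary. For generic even habitats, repeated periodically, the sign of one eigenvalue separates uniqueness from non-uniqueness.
\end{enumerate}
We also sharpen the long-time convergence theorem of \cite{KMR}. A comparison with the recent works \cite{AM,LMN1,LMN2} is given in Section \ref{Se:Biblio}.

\subsection{The mean field game models}
A fisherman moves on $\T=\mathbb R^d/\mathbb Z^d$ according to $dX_t=\alpha_tdt+\sqrt{2\nu}\,dB_t$, with $\nu\geq0$, and maximises
\[\mathbb E\int_0^T\Big((\rho\star\theta)(t,X_t)-\frac{|\alpha_t|^2}2\Big)dt.\]
Here $\theta$ is the density of fishes, which have diffusivity $\mu>0$, and the kernel $\rho$ describes the reach of the nets. The value function $u$, the distribution $m$ of the fleet and $\theta$ solve, at equilibrium,
\begin{equation}\tag{$\mathbf{MFG}$}\label{MFG}
\begin{cases}
-\partial_tu-\nu\Delta u-\frac12|\n u|^2=\rho\star\theta,& u(T)=0,\\
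\partial_tm-\nu\Delta m+\n\cdot(m\n u)=0,& m(0)=m_0,\\
\partial_t\theta-\mu\Delta\theta=\theta(K-\e\rho\star m-\theta),&\theta(0)=\theta_0,
\end{cases}
\end{equation}
in $(0,T)\times\T$. The corresponding ergodic system is
\begin{equation}\tag{$\mathbf{MFG}_{\mathrm{ergo}}$}\label{Erg}
\begin{cases}
\overline\lambda-\nu\Delta\overline u-\frac12|\n\overline u|^2=\rho\star\ot,&\int\overline u=0,\\
-\nu\Delta\overline m+\n\cdot(\overline m\n\overline u)=0,&\overline m\in\mathcal P(\T),\\
-\mu\Delta\ot=\ot(K-\e\rho\star\overline m-\ot),&\ot>0.
\end{cases}
\end{equation}
Integrals without a domain are over $\T$. We identify a solution of \eqref{Erg} with the solution $(\overline u+\overline\lambda(T-t),\overline m,\ot)$ of the three evolution equations.

\subsection{Stationary solutions of diffusive logistic equations}
Let $k$ be H\"older continuous and let $\lambda_1(\mu,k)$ be the lowest eigenvalue of $-\mu\Delta-k$. The equation $-\mu\Delta\theta=\theta(k-\theta)$ has a positive solution if and only if $\lambda_1(\mu,k)<0$. This solution $\ot_k$ is unique, and $\min k\leq\ot_k\leq\max k$; see \cite{BHR}.

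For a positive function $\theta$ we set
\begin{equation}\label{Eq:Q}
Q_{\theta,k}[w]:=\int\mu\theta|\n w|^2+\frac12\theta(3\theta-k)w^2,\qquad w\in W^{1,2}(\T).
\end{equation}
When $\theta=\ot_k$ we write $Q_k$. In that case an integration by parts gives
\begin{equation}\label{Eq:Q2}
Q_k[w]=\int\mu\ot_k|\n w|^2-\mu w\n w\cdot\n\ot_k+\ot_k^2w^2.
\end{equation}
The eigenvalue mentioned above is
\[\Lambda(k):=\min_{w\neq0}\frac{Q_k[w]}{\int\ot_k^2w^2}.\]
It is simple, and it is the only eigenvalue of this problem with a positive eigenfunction. The choice $w=1$ shows that $\Lambda(k)\leq1$.

\section{Main results}

\subsection{Assumptions}
We write $\|\cdot\|_p$ for the norm of $L^p(\T)$, $\|\cdot\|_{\mathcal M}$ for the total variation norm, and $\osc f=\sup f-\inf f$. A kernel is \emph{admissible} if it is smooth, even, non-negative and has integral one. Throughout, $d\geq1$, $\mu,\e>0$, $\rho$ is admissible, $m_0\in\mathcal P(\T)$ and, for some $\beta\in(0,1)$,
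\begin{equation}\tag{$\mathbf H$}\label{H}
K,\theta_0\in\mathscr C^{2+\beta}(\T),\qquad\lambda_1(\mu,K)<0,\qquad\theta_0>0.
\end{equation}
The condition on $\lambda_1$ is weaker than the condition $\int K>0$ of \cite{KMR}, and \eqref{Erg} has no solution without it.

\begin{definition}
If $\nu>0$, solutions are classical for $t>0$ and $m\in\mathscr C^0([0,T];\mathcal P(\T))$. If $\nu=0$, then $\theta$ is classical, $u$ is a Lipschitz viscosity solution, $u(t,\cdot)$ is differentiable $m(t)$-a.e.\ for a.e.\ $t$, and $m\in\mathscr C^0([0,T];\mathcal P(\T))$ is a distributional solution. The same conventions apply to \eqref{Erg}. We say that \emph{uniqueness holds} if all solutions have the same density of fishes.
\end{definition}

\begin{remark}[Meaning of uniqueness]\label{Rk:Meaning}
If $\nu>0$, the density of fishes determines the whole solution. If $\nu=0$, it determines $u$ and $\rho\star m$ (resp.\ $\overline\lambda$ and $\rho\star\overline m$). It also determines $m$ when $m_0$ has a density, see Section \ref{Se:Mono}. It need not determine $\overline m$, as the example $\rho\equiv1$ shows. For existence we refer to \cite[Theorem 1]{KMR} and to Lemma \ref{Le:Fixed}.
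\end{remark}

We set
\[\e_\rho:=\e\|\rho\|_\infty,\qquad\eta:=\frac{\Lambda(K)}{5\max(K/\ot_K)},\]
and we consider the two conditions
\begin{gather}
\max K<3(\min K-\e_\rho),\tag{$\mathbf A$}\label{A}\\
\Lambda(K)>0\quad\text{and}\quad\e_\rho<\eta\min\ot_K.\tag{$\mathbf B$}\label{B}
\end{gather}

\subsection{Uniqueness and non-uniqueness results}
We start with criteria that do not involve the viscosity.

\begin{theorem}\label{Th:Explicit}
Let $\nu\geq0$, $T>0$ and $m_0$ be arbitrary.
\begin{enumerate}
\item Uniqueness holds for \eqref{Erg} under \eqref{B}, and also if
\begin{equation}\label{Eq:129}
\max K<9e^{8/3}(\min K-\e_\rho),\qquad\text{where }9e^{8/3}\approx129.5.
\end{equation}
\item Uniqueness holds for \eqref{MFG} under \eqref{A} if $3\min\theta_0>\max K$.
\item Uniqueness holds for \eqref{MFG} under \eqref{B} if $|\theta_0-\ot_K|\leq\eta\ot_K$.
\end{enumerate}
\end{theorem}

Section \ref{Se:Local} gives a version for the local coupling $\rho=\delta_0$. Condition \eqref{B} can be checked with the next proposition, whose second case goes back to \cite{MR}.

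\begin{proposition}\label{Pr:Lambda}
If $0<\max k<9e^{8/3}\min k$, then $\Lambda(k)>0$ for all $d$ and $\mu$. If $d=1$, $k\geq0$ and $k\not\equiv0$, then $\Lambda(k)\geq5/6$.
\end{proposition}

In the second-order case we need nothing on $K$ and $\theta_0$ beyond \eqref{H}.

\begin{theorem}\label{Th:Viscous}
There exist $c_0,C_0>0$, depending only on $(d,\mu,K,\rho,\theta_0)$, such that if
\begin{equation}\tag{$\mathbf C$}\label{C}
\nu>0\quad\text{and}\quad\e\leq c_0e^{-C_0/\nu},
\end{equation}
then \eqref{Erg} has exactly one solution, and so does \eqref{MFG} for all $T$ and $m_0$.
\end{theorem}

We now turn to non-uniqueness.

\begin{definition}\label{De:Multi}
A pair $(K,\rho)$ is \emph{multistable} if there are $\e_1\in(0,1)$, $c>0$ and a smooth probability density $m_0$ such that, for every $\e\in(0,\e_1)$:
\begin{enumerate}
\item \eqref{Erg} has at least $2^d$ solutions whenever $0\leq\nu\leq c/\log(1/\e)$;
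\item \eqref{MFG}, with $\theta_0=\ot_K$, has at least $2^d$ solutions whenever $T\geq1/\e$ and $0\leq\nu\leq cT^{-3}$.
\end{enumerate}
In both cases the densities of fishes are required to be pairwise distinct.
\end{definition}

\begin{theorem}\label{Th:NonUnique}
For all $d\geq1$ and $\mu>0$ there is a multistable pair $(K,\rho)$ such that $K$ is smooth and
\[K>0\quad\text{if }d\geq2,\qquad\int K>0\quad\text{if }d=1.\]
Given an admissible kernel $\rho_0$, the pair can be chosen so that $\rho$ is arbitrarily close to $\rho_0$ in any $\mathscr C^n$ norm and is supported in any given neighbourhood of $\mathrm{supp}\,\rho_0$.
\end{theorem}

For such a pair, \eqref{Erg} has several solutions when $e^{-c/\nu}\leq\e<\e_1$. Hence \eqref{C} is optimal up to the values of $c_0$ and $C_0$.

\begin{remark}[The one-dimensional case]
When $d=1$, Theorem 2 of the arXiv version of \cite{KMR} is stated under the sign condition $\int K>0$ alone. Its proof uses an estimate from \cite{BHL} that requires $K\geq0$. Theorem \ref{Th:NonUnique} shows that an additional hypothesis of this kind is necessary.
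\end{remark}

Theorem \ref{Th:NonUnique} follows from a dichotomy. For an integer $N\geq1$, let $K_N:=N^2K(N\cdot)$. Up to a change of units, this is the habitat made of $N^d$ copies of $K$.

\begin{theorem}\label{Th:Dichotomy}
Let $K$ be smooth, with $K(-x)=K(x)$, and assume that
\begin{equation}\label{Eq:Generic}
\int\ot_K\cos(2\pi x_j)\,dx\neq0,\qquad j=1,\dots,d.
\end{equation}
\begin{enumerate}
\item If $\Lambda(K)>0$, then for all $N$ and $\rho$ there is $\e_0>0$ such that uniqueness holds for both systems, with the data $K_N$ and $\theta_0=\ot_{K_N}$, for all $\e<\e_0$, $\nu\geq0$, $T$ and $m_0$.
\item If $\Lambda(K)<0$, then for every large even $N$ there is a smooth even function $P$ with zero mean such that $(K_N,1+\delta P)$ is multistable for every small $\delta>0$.
\end{enumerate}
\end{theorem}

\subsection{Long-time behaviour and convergence to the ergodic system}
The next theorem allows any $\theta_0>0$ and any $m_0$, and it applies to every solution.

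\begin{theorem}\label{Th:LongTime}
Let $(u,m,\theta)$ solve \eqref{MFG} and let $(\overline\lambda,\overline u,\overline m,\ot)$ solve \eqref{Erg}.
\begin{enumerate}
\item Under \eqref{A} or \eqref{B} there is $C$, independent of $T$, $m_0$ and $\nu\geq0$, such that
\[\int_0^T\|\theta(t)-\ot\|_2^2\,dt\leq C,\qquad\|u(t)-\overline\lambda(T-t)\|_\infty\leq C(1+\sqrt{T-t}).\]
\item If $\nu>0$ and one of \eqref{A}, \eqref{B}, \eqref{C} holds, there are $C,\sigma>0$, independent of $T$ and $m_0$, such that for all $t\in[0,T]$
\begin{gather*}
\|\theta(t)-\ot\|_\infty+\|m(t)-\overline m\|_{\mathcal M}+\osc(u(t)-\overline u)\leq C\big(e^{-\sigma t}+e^{-\sigma(T-t)}\big),\\
\|u(t)-\overline\lambda(T-t)\|_\infty\leq C.
\end{gather*}
\end{enumerate}
\end{theorem}

For $\nu>0$, the rescaled value function $u/T$ thus converges at the rate $T^{-1}$, against $T^{-1/2}$ in \cite[Theorem 4]{KMR}.

\begin{remark}[What remains open]
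We do not claim that the constants $3$ and $9e^{8/3}$ are optimal. We do not treat the case $\Lambda(K)=0$. Nor do we settle uniqueness for \eqref{MFG} when $\nu=0$, $\Lambda(K)>0$ and $\theta_0$ is arbitrary.
\end{remark}

\subsection{Bibliography and related works}\label{Se:Biblio}

\paragraph{Uniqueness in harvesting games}
The idea of verifying the monotonicity condition of Lasry \& Lions \cite{LL} through an eigenvalue of the linearised logistic equation comes from \cite{KMR,MR}. These works expand a functional to second order, which produces an adjoint state that must be small. We differentiate only once and obtain an exact identity.

Lamonaca, Mazari-Fouquer \& Nadin \cite{LMN2} study the local coupling with $\nu>0$ and Neumann conditions. They prove uniqueness for the ergodic system, and time-averaged convergence to it, if one ergodic solution satisfies $\mu|\n\ot|^2\leq4\ot^3$. They verify this bound for constant $K$ and under explicit conditions when $d=1$. They leave open explicit conditions in higher dimensions, as well as uniqueness for the time-dependent system. Theorem \ref{Th:Explicit} and Section \ref{Se:Local} give conditions for both on the torus. For constant $K$, their ergodic result allows a larger range of pressures than \eqref{Eq:129}.

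\paragraph{Multiple equilibria}
In \cite{LMN1}, the same authors use bifurcation theory to find several stationary solutions of the four-equation optimality system of a central planner. They attribute this phenomenon to cooperation. We know of no earlier example for the competitive systems \eqref{MFG} and \eqref{Erg}. As in Bardi \& Fischer \cite{BF}, we look for equilibria in disjoint invariant sets. The sensitivity of a ground state to tiny perturbations of a symmetric potential is classical \cite{JMS,Simon}, and we quantify it by Agmon's method \cite{Agmon}. Inoue \& Kuto \cite{IK} used concentrated resources to show that the biomass bound of \cite{BHL} fails for $d\geq2$; our positive habitats are concentrated in a similar spirit.

\paragraph{Long-time behaviour}
Aihara \& Makida \cite{AM} prove an exponential turnpike estimate for \eqref{MFG} with $\nu>0$. They assume that the form \eqref{Eq:Q2}, with $k=K-\e\rho\star\overline m$, is coercive, and that the solution stays uniformly close to the ergodic one. Theorem \ref{Th:LongTime} needs no closeness, and under \eqref{C} it needs no coercivity. They also obtain a coercivity criterion from the maximum principle. Applied to the potential in \eqref{Eq:Q}, that principle gives the ratio $3$; the ratio $9e^{8/3}$ comes from using the gradient term too.

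Our energy arguments follow \cite{Cardaliaguet,CLLP}. For couplings without memory, uniqueness and turnpike estimates under mildly non-monotone or small interactions are due to Cirant \& Porretta \cite{CP} and to Cecchin, Conforti, Durmus \& Eichinger \cite{CCDE}. Theorem \ref{Th:Viscous} rests on the same principle.

\section{Proof of Theorem \ref{Th:Explicit}: uniqueness by monotonicity}

\subsection{A priori estimates}
All our results concern pressures with $\e_\rho<\min\ot_K$, which we assume from now on. Since $0\leq\e\rho\star m\leq\e_\rho$, we consider
\begin{equation}\label{Eq:h}
\partial_t\theta-\mu\Delta\theta=\theta(K-h-\theta),\qquad0\leq h\leq\e_\rho.
\end{equation}
The function $a(t)\ot_K$ is a subsolution, respectively a supersolution, of \eqref{Eq:h} if
\begin{equation}\label{Eq:Barrier}
\begin{aligned}
&0<a\leq1\ \text{ and }\ a'\leq a\big((1-a)\min\ot_K-\e_\rho\big),\\
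\text{respectively}\quad&a\geq1\ \text{ and }\ a'\geq a(1-a)\min\ot_K.
\end{aligned}
\end{equation}
Take $a$ constant. We see that positive steady states lie between $(1-\e_\rho/\min\ot_K)\ot_K$ and $\ot_K$. We also see that these steady states, and the solutions issued from $\theta_0$, satisfy
\begin{equation}\label{Eq:Bounds}
\gamma\leq\theta\leq1/\gamma.
\end{equation}
Here $\gamma>0$ is independent of $h$ and $T$, and it is uniform for $\e_\rho\leq\frac12\min\ot_K$.

\begin{lemma}\label{Le:Stab}
Let $(\theta_i,h_i)$, $i=1,2$, satisfy \eqref{Eq:h} and \eqref{Eq:Bounds}, and let $D(t):=\|\log(\theta_1/\theta_2)(t)\|_\infty$. Then, for $s\leq t$,
\[D(t)\leq e^{-\gamma(t-s)}D(s)+\int_s^te^{-\gamma(t-\tau)}\|(h_1-h_2)(\tau)\|_\infty d\tau.\]
\end{lemma}
\begin{proof}
The function $w=\log(\theta_1/\theta_2)$ solves
\[\partial_tw-\mu\Delta w-\mu\n\log(\theta_1\theta_2)\cdot\n w+\ell w=h_2-h_1,\]
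where $\ell\geq\gamma$ is the logarithmic mean of $\theta_1$ and $\theta_2$. The maximum principle concludes.
\end{proof}

By \eqref{Eq:Bounds}, all payoffs $F=\rho\star\theta$ satisfy $|\n^2F|\leq M^2$ for a fixed $M>0$. If $\nu>0$ and $|\xi|=1$, then $W=\partial_{\xi\xi}u$ satisfies
\[-\partial_tW-\nu\Delta W-\n u\cdot\n W\geq W^2-M^2.\]
The maximum principle and periodicity give
\begin{equation}\label{Eq:Lip}
\n^2u\geq-M\,\mathrm I_d,\qquad|\n u|\leq L:=M\sqrt d.
\end{equation}
This holds for $\overline u$, and for $u$ as soon as $\n^2u(T)\geq-M\,\mathrm I_d$. The bounds extend to $\nu=0$ by vanishing viscosity. (For $\overline u$, use the lower barrier $-M-1/(T-t)$, valid for any terminal datum, and let $T\to\infty$.)

We recall the duality inequality of \cite{LL,Cardaliaguet}.

\begin{lemma}\label{Le:LL}
Let $(u_i,m_i,\theta_i)$, $i=1,2$, be solutions of \eqref{MFG} or of \eqref{Erg}, and let $h_i=\e\rho\star m_i$. Then, for $t_1<t_2$,
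\[\frac1\e\int_{t_1}^{t_2}\!\!\int(\theta_1-\theta_2)(h_1-h_2)+\Big[\int(u_1-u_2)\,d(m_1-m_2)\Big]_{t_1}^{t_2}\geq0.\]
If $\nu>0$, the left-hand side equals $\frac12\int_{t_1}^{t_2}\!\int|\n(u_1-u_2)|^2(m_1+m_2)$.
\end{lemma}
\begin{proof}
Let $F_i=\rho\star\theta_i$. If $\nu>0$, then
\[\frac d{dt}\int u_i\,dm_j=\int\Big(\frac12|\n u_j|^2-F_i-\frac12|\n(u_i-u_j)|^2\Big)dm_j.\]
We sum with the signs $(-1)^{i+j}$ and use that $\rho$ is even.

If $\nu=0$, denote mollification in space by a superscript $\delta$. Then
\[\frac d{dt}\int u_i^\delta\,dm_j=\int\Big(\n u_i^\delta\cdot\n u_j-\frac12(|\n u_i|^2)^\delta-F_i^\delta\Big)dm_j\leq\int\Big(\frac12|\n u_j|^2-F_i^\delta\Big)dm_j\]
by Jensen's inequality. The gradient of a semiconvex function is continuous on the set where it exists. Thus, for $i=j$, the inequality becomes an equality as $\delta\to0$, by dominated convergence. We then sum as before.
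\end{proof}

\subsection{Proof of Proposition \ref{Pr:Lambda}}
\begin{proof}
Write $\theta=\ot_k$. In the first case, choose $c\in(0,\min k)$ with $\max k<9e^{8/3}c$, and set $y:=\log(\theta/c)>0$. Picone's inequality $|\n w|^2\geq\n y\cdot\n(w^2/y)$ and the identity $\theta\n y=\n\theta$ give
\[\mu\int\theta|\n w|^2\geq-\mu\int\frac{w^2}y\Delta\theta=\int\frac{\theta(k-\theta)}yw^2.\]
By \eqref{Eq:Q},
\[Q_k[w]\geq\int\frac{S}{2y}\,\theta^2w^2,\qquad S:=3y-2+(2-y)\frac k\theta.\]
Since $S$ is continuous, it suffices to show that $S>0$.

Where $y\leq2$, we use $k/\theta\geq e^{-y}\geq1-y$ to get $S\geq y^2>0$. Where $y>2$, we use $k/\theta<9e^{8/3-y}$, so it is enough that
\[e^y\,\frac{3y-2}{y-2}\geq9e^{8/3}.\]
The logarithmic derivative of the left-hand side is $\frac{y(3y-8)}{(3y-2)(y-2)}$. Its minimum over $(2,\infty)$ is therefore attained at $y=8/3$, where it equals $9e^{8/3}$.

In the second case, $\mu\theta''\leq\theta^2$. Let $\alpha>2/3$. At a positive maximum of $\mu\theta'^2-\alpha\theta^3$ we would have $\theta'\neq0$, and so $2\mu\theta''=3\alpha\theta^2$, which is impossible. This gives the bound $\mu\theta'^2\leq\frac23\theta^3$ of \cite{BHL}. Completing the square in \eqref{Eq:Q2},
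\[Q_k[w]\geq\int\Big(1-\frac{\mu\theta'^2}{4\theta^3}\Big)\theta^2w^2\geq\frac56\int\theta^2w^2.\qedhere\]
\end{proof}

\subsection{Uniqueness for the MFG system and for the ergodic system}\label{Se:Mono}
Under \eqref{A}, fix constants $\theta_-\in(\frac13\max K,\min K-\e_\rho)$ and $\theta_+\geq\max(\max K,\max\theta_0)$. Under \eqref{B}, set $\theta_\pm:=(1\pm\eta)\ot_K$. In both cases $\theta_-$ is a subsolution and $\theta_+$ a supersolution of \eqref{Eq:h}, and all positive steady states lie between them.

\begin{proposition}\label{Pr:Mono}
Assume \eqref{A} or \eqref{B}. There are $c,C>0$ such that, if $(\theta_i,h_i)$ solve \eqref{Eq:h} on $[t_1,t_2]$ and $\theta_-\leq\theta_i(t_1)\leq\theta_+$ for $i=1,2$, then
\[\int_{t_1}^{t_2}\!\!\int(\theta_1-\theta_2)(h_1-h_2)\leq-c\int_{t_1}^{t_2}\|\theta_1-\theta_2\|_2^2+C\|(\theta_1-\theta_2)(t_1)\|_2^2.\]
\end{proposition}
\begin{proof}
For $s\in[0,1]$, let $\theta^s$ solve \eqref{Eq:h} with $h^s=sh_1+(1-s)h_2$ and $\theta^s(t_1)=s\theta_1(t_1)+(1-s)\theta_2(t_1)$. Then $\theta_-\leq\theta^s\leq\theta_+$. By the implicit function theorem, $\theta^s$ depends smoothly on $s$, and $w=\partial_s\log\theta^s$ solves
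\begin{equation}\label{Eq:Lin}
\partial_tw-\mu\Delta w-2\mu\n\log\theta^s\cdot\n w+\theta^sw=h_2-h_1.
\end{equation}
Multiply by $\partial_s\theta^s=\theta^sw$ and integrate. The left-hand side becomes
\[\frac12\frac d{dt}\int\theta^sw^2+\int\mu\theta^s|\n w|^2+\int\Big((\theta^s)^2-\frac12(\partial_t-\mu\Delta)\theta^s\Big)w^2.\]
Using \eqref{Eq:h}, we obtain the identity
\begin{equation}\label{Eq:Identity}
\frac12\frac d{dt}\int\theta^sw^2+Q_{\theta^s,K-h^s}[w]=-\int(h_1-h_2)\,\partial_s\theta^s.
\end{equation}

We claim that, for some $c>0$,
\begin{equation}\label{Eq:Coercive}
Q_{\theta,K-h}[w]\geq c\int\theta^2w^2\qquad\text{if }\theta_-\leq\theta\leq\theta_+\text{ and }h\geq0.
\end{equation}
Under \eqref{A} this follows from $3\theta-K+h\geq3\theta_--\max K>0$.

Under \eqref{B}, let $M_K=\max(K/\ot_K)$. Since $\int\ot_K(K-\ot_K)=0$, we have $M_K\geq1$, and so $\eta\leq1/5$. Write $\theta=a\ot_K$ with $|a-1|\leq\eta$. Then
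\begin{align*}
\theta(3\theta-K)-(1-\eta)\ot_K(3\ot_K-K)&=3(a^2-1+\eta)\ot_K^2-(a-1+\eta)K\ot_K\\
&\geq-(3+2M_K)\eta\,\ot_K^2.
\end{align*}
As $\Lambda(K)\leq1\leq M_K$ and $\eta=\Lambda(K)/(5M_K)$, it follows that
\[Q_{\theta,K-h}[w]\geq(1-\eta)Q_K[w]-\Big(\frac32+M_K\Big)\eta\int\ot_K^2w^2\geq\frac3{10}\Lambda(K)\int\ot_K^2w^2.\]
This proves \eqref{Eq:Coercive}.

Finally, integrate \eqref{Eq:Identity} in $t$ and $s$. The result follows because $(\theta_1-\theta_2)^2\leq\int_0^1(\theta^sw)^2ds$, and $\theta^sw=\theta_1-\theta_2$ at time $t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Explicit}]
In items 2 and 3 we have $\theta_-\leq\theta_0\leq\theta_+$, provided $\theta_-$ is chosen close to $\frac13\max K$ in item 2. For two solutions of \eqref{MFG}, the bracket in Lemma \ref{Le:LL} vanishes on $[0,T]$. Proposition \ref{Pr:Mono} then gives $\theta_1=\theta_2$.

For two solutions of \eqref{Erg} the bracket vanishes too, so $\int(\ot_1-\ot_2)(h_1-h_2)\geq0$. Let $\theta^s=\ot_{K-h^s}$. The stationary operator in \eqref{Eq:Lin} has a positive zeroth-order coefficient and is therefore invertible. Hence $w^s=\partial_s\log\theta^s$ is well defined, and the stationary form of \eqref{Eq:Identity} gives
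\[\int_0^1Q_{K-h^s}[w^s]\,ds=-\int(\ot_1-\ot_2)(h_1-h_2)\leq0.\]
Each $Q_{K-h^s}$ is positive definite, by \eqref{Eq:Coercive} under \eqref{B} and by Proposition \ref{Pr:Lambda} under \eqref{Eq:129}. Thus $w^s\equiv0$ and $\ot_1=\ot_2$.
\end{proof}

Let us also justify the claim about $m$ in Remark \ref{Rk:Meaning}, for $\nu=0$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, $m$ is the flow of marginals of a measure on integral curves of $\n u$. The case $i=j$ in the proof of Lemma \ref{Le:LL} shows that their mean payoff is $\int u(0)\,dm_0$, so almost all of them are optimal. An optimal curve issued from a point of differentiability of $u(0,\cdot)$ solves $\ddot X=-\n F(t,X)$ with $\dot X(0)=\n u(0,X(0))$. It is therefore unique, and $m$ is determined if $m_0$ has a density.

\subsection{The local coupling}\label{Se:Local}
\begin{proposition}
Let $\nu>0$, $\rho=\delta_0$, $m_0\in L^\infty(\T)$ and $B=\max(\max K,\max\theta_0)$. Theorem \ref{Th:Explicit} holds for classical solutions if $\e_\rho$ is replaced with
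\[\e\,e\Big(1+\frac1\nu\sqrt{\frac{\max K}{8\pi}}\Big)^d\ \text{ in item 1},\qquad C_d\,\e\,e^{B/\nu^2}\|m_0\|_\infty\ \text{ in items 2 and 3},\]
where $C_d$ depends only on $d$.
\end{proposition}
\begin{proof}
For $\nu>0$, the proof above uses only the evenness of $\rho$ and the bound $0\leq h_i\leq\e_\rho$. It thus suffices to bound $\overline m$ and $m$.

We have $\overline m=\phi^2$, where $2\nu^2\Delta\phi+(\ot-\overline\lambda)\phi=0$, $\phi>0$, $\|\phi\|_2=1$ and $\overline\lambda\geq0$. Hence $\phi\leq e^{t\max K}e^{2\nu^2t\Delta}\phi$ for all $t>0$. We take $t=1/(2\max K)$ and use
\[\|e^{s\Delta}\|_{L^2\to L^\infty}^2=\sum_{\xi\in\mathbb Z^d}e^{-8\pi^2s|\xi|^2}\leq\big(1+(8\pi s)^{-1/2}\big)^d.\]

For \eqref{MFG}, the function $\phi=e^{u/2\nu}$ solves $-\partial_t\phi-\nu\Delta\phi=\theta\phi/(2\nu)$, with $\phi(T)=1$ and $0\leq\theta\leq B$. Let $p_t$ be the kernel of $e^{\nu t\Delta}$ and let $E=e^{B/(2\nu^2)}$. For $0<t-s\leq1/\nu$, the fundamental solution $k(s,x;t,y)$ of this equation lies between $p_{t-s}(x-y)$ and $Ep_{t-s}(x-y)$. Since $p_{1/\nu}$ is positive and depends only on $d$, we get $\max\phi(t)\leq C_dE\min\phi(t)$ for all $t$. The transition density $k(s,x;t,y)\phi(t,y)/\phi(s,x)$ of the fishermen is therefore at most $C_dE^2p_{t-s}(x-y)$. The choice $s=(t-1/\nu)_+$ gives the bound on $m(t)$.
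\end{proof}

\section{Proof of Theorem \ref{Th:Viscous}: arbitrary habitats}

For $\nu>0$, let $\Phi_\nu$ be the best response map on $\mathscr C^0([0,T];\mathcal P(\T))$. It is obtained by solving, in turn, the third, first and second equations of \eqref{MFG}. Its ergodic analogue is $\overline\Phi_\nu(m)=\phi^2$, where
\begin{equation}\label{Eq:Ground}
-2\nu^2\Delta\phi+(\lambda-F)\phi=0,\qquad\phi>0,\quad\|\phi\|_2=1,\quad F=\rho\star\ot_{K-\e\rho\star m}.
\end{equation}
A fixed point of $\overline\Phi_\nu$ solves \eqref{Erg}, with $\overline\lambda=\lambda$ and $\overline u=2\nu\log\phi$ up to a constant. The next lemma is standard. It will also be used in Section \ref{Se:Non}.

\begin{lemma}\label{Le:Fixed}
Let $\mathcal C$ be a non-empty closed convex set that is invariant under $\Phi_\nu$ (resp.\ $\overline\Phi_\nu$). Then \eqref{MFG} (resp.\ \eqref{Erg}) has a solution whose distribution of fishermen lies in $\mathcal C$. If $\mathcal C$ is invariant for all small $\nu>0$, the same holds for $\nu=0$, provided $m_0\in L^\infty(\T)$ in the case of \eqref{MFG}.
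\end{lemma}
\begin{proof}
Both maps are continuous for the Wasserstein distance $W_1$. By \eqref{Eq:Lip}, the curves in the range of $\Phi_\nu$ have the modulus of continuity $Lt+\sqrt{2d\nu t}$. Schauder's theorem thus applies.

As $\nu\to0$, a subsequence of fixed points $m_\nu$ converges to some $m\in\mathcal C$, and the payoffs $F_\nu$ converge uniformly to the payoff $F$ of $m$. For \eqref{MFG}, $u_\nu$ converges uniformly to the viscosity solution $u$. By \eqref{Eq:Lip}, $\n u_\nu\to\n u$ a.e.\ and $m_\nu\leq e^{dMT}\|m_0\|_\infty$. We can therefore pass to the limit in the Fokker-Planck equation.

For \eqref{Erg}, we have $\int F_\nu\,dm_\nu\geq\lambda_\nu\to\max F$, so $m$ is carried by the maximum points of $F$. A limit $\overline u$ of $\overline u_\nu$ is a viscosity solution with $\overline\lambda=\max F$. As $|\n\overline u|^2=2(\max F-F)$ a.e., $\overline u$ is differentiable with zero gradient on the support of $m$.
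\end{proof}

Let $P_{s,t}$ be the transition operators of $dX_t=b(t,X_t)dt+\sqrt{2\nu}\,dB_t$, where $|b|\leq L$.

\begin{lemma}\label{Le:Mixing}
With $\omega:=\frac14\exp\big(-(L+\sqrt d)^2/(2\nu)\big)$, we have $\osc P_{s,t}f\leq2e^{-\omega(t-s)}\osc f$.
\end{lemma}
\begin{proof}
Let $R_x$ be the law of $X_{s+1}$ given $X_s=x$, and let $R$ be the law of $\sqrt{2\nu}B_1$ on $\T$. The law $R$ is reached from $x$ with a constant drift of norm at most $\sqrt d$. By Girsanov's theorem, the relative entropy $H(R|R_x)$ is at most $(L+\sqrt d)^2/(4\nu)$.

The entropy inequality $R(A)\log(1/R_x(A))\leq H(R|R_x)+\log2$ shows that $R_x(A)\geq\omega$ for all $x$ whenever $R(A)\geq\frac12$. Applying this to $A$ or to its complement, we get $|R_x(A)-R_y(A)|\leq1-\omega$ for every Borel set $A$. Hence $\osc P_{s,s+1}f\leq(1-\omega)\osc f$, and we iterate.
\end{proof}

\begin{proposition}\label{Pr:Contraction}
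Assume \eqref{C}, with suitable $c_0$ and $C_0$, and let $\sigma=\frac12\min(\gamma,\omega)$. Let $(u_i,m_i,\theta_i)$, $i=1,2$, be solutions of \eqref{MFG} or of \eqref{Erg}. Let $D$ be as in Lemma \ref{Le:Stab}, $E(t)=\|(m_1-m_2)(t)\|_{\mathcal M}$ and $g=(u_1-u_2)(T)$. Then, with $C_\nu$ independent of $T$ and $m_0$,
\[D(t)+E(t)\leq C_\nu\big(D(0)+E(0)+\osc g\big)\big(e^{-\sigma t}+e^{-\sigma(T-t)}\big).\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Th:Viscous}]
Existence follows from Lemma \ref{Le:Fixed}. For two solutions of \eqref{MFG}, the right-hand side above vanishes. For two solutions of \eqref{Erg}, take $t=T/2$ and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr:Contraction}]
Take $c_0$ so small that $\e_\rho\leq\frac12\min\ot_K$. Below, $C$ is independent of $\nu$, $\e$, $T$ and $m_0$.

Let $f=\rho\star(\theta_1-\theta_2)$. For $s\in[0,1]$, let $u^s$ be the value function with running payoff $F^s=\rho\star\theta_2+sf$ and terminal payoff $g^s=u_2(T)+sg$. It satisfies \eqref{Eq:Lip}. Let $\mathbb P_x^s$ be the law of the diffusion with drift $\n u^s$ issued from $x$. By the formulas of It\^o and Girsanov, its density with respect to the law of $x+\sqrt{2\nu}B$ is proportional to
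\[\exp\Big(\frac1{2\nu}\int_0^TF^s(\tau,X_\tau)d\tau+\frac1{2\nu}g^s(X_T)\Big).\]
Therefore, for $|\varphi|\leq1$,
\[\partial_s\mathbb E_x^s[\varphi(X_t)]=\frac1{2\nu}\mathrm{Cov}_x^s\Big(\varphi(X_t),\ \int_0^Tf(\tau,X_\tau)d\tau+g(X_T)\Big).\]
Conditioning on the earlier of two times and using Lemma \ref{Le:Mixing}, we find
\[|\mathrm{Cov}_x^s(\varphi(X_t),\psi(X_\tau))|\leq2e^{-\omega|t-\tau|}\osc\varphi\,\osc\psi.\]
We integrate in $s$ and $x$. Lemma \ref{Le:Mixing} also controls the change of initial law, so
\[E(t)\leq Ce^{-\omega t}E(0)+\frac C\nu\int_0^Te^{-\omega|t-\tau|}D(\tau)d\tau+\frac C\nu e^{-\omega(T-t)}\osc g.\]

Let $\varpi(t)=e^{-\sigma t}+e^{-\sigma(T-t)}$, $[D]=\sup D/\varpi$ and $[E]=\sup E/\varpi$. Since $\varpi(\tau)\leq e^{\sigma|t-\tau|}\varpi(t)$, the last inequality and Lemma \ref{Le:Stab} give
\[[E]\leq CE(0)+\frac C\nu\osc g+\frac C{\nu\omega}[D],\qquad[D]\leq D(0)+C\e[E].\]
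The conclusion follows when $C^2\e\leq\nu\omega/2$. As $\nu\geq e^{-1/\nu}$, this is implied by \eqref{C} with $C_0=1+(L+\sqrt d)^2/2$ and $c_0$ small.
\end{proof}

\section{Proof of Theorems \ref{Th:NonUnique} and \ref{Th:Dichotomy}: multiple equilibria}\label{Se:Non}

Let $\psi>0$ be the eigenfunction associated with $\Lambda(K)$:
\[-\mu\n\cdot(\ot_K\n\psi)+\tfrac12\ot_K(3\ot_K-K)\psi=\Lambda(K)\ot_K^2\psi.\]
Both $\ot_K$ and $\psi$ are smooth and even. We have $\vartheta:=\ot_{K_N}=N^2\ot_K(N\cdot)$, and $\psi_N:=\psi(N\cdot)$ solves the same eigenvalue equation for $K_N$. Hence $\Lambda(K_N)=\Lambda(K)$, and item 1 of Theorem \ref{Th:Dichotomy} follows from Theorem \ref{Th:Explicit}.

We now assume $\Lambda(K)<0$ and work with the data $K_N$ and $\theta_0=\vartheta$. We build a kernel for which the points of $Z:=(N^{-1}\mathbb Z/\mathbb Z)^d$ are equally good fishing grounds, and for which a fleet at one ground lowers the catch there \emph{less} than at all the others.

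\subsection{Construction of the kernel}
Let $\mathcal A:=-\mu\Delta-2\mu\n\log\vartheta\cdot\n+\vartheta$. This operator is invertible and preserves parity. As in \eqref{Eq:Identity}, $\int\vartheta w\,\mathcal Aw=Q_{K_N}[w]$. By the stationary form of \eqref{Eq:Lin},
\begin{equation}\label{Eq:Expansion}
\rho\star\ot_{K_N-\e\rho}=V-\e G+O(\e^2),\qquad V:=\rho\star\vartheta,\quad G:=\rho\star(\vartheta\mathcal A^{-1}\rho),
\end{equation}
uniformly on $\T$.

\begin{lemma}\label{Le:Kernel}
For $N$ large there is a smooth even $P$ with zero mean such that, for $\rho=1+\delta P$ and $\delta>0$,
\[V(x)=\int\vartheta+\delta\sum_{j=1}^d\cos(2\pi Nx_j),\qquad G(z)>G(0)\quad\text{for all }z\in Z\setminus\{0\}.\]
\end{lemma}
\begin{proof}
For smooth $\chi$, the eigenvalue equation gives
\[Q_{K_N}[\psi_N\chi]=\Lambda(K)\int\vartheta^2\psi_N^2\chi^2+\mu\int\vartheta\psi_N^2|\n\chi|^2.\]
Let $w_j=\psi_N\cos(2\pi x_j)$. For $N\geq3$ we deduce
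\[Q_{K_N}[w_j]=\frac{N^4}2\Lambda(K)\int\ot_K^2\psi^2+2\pi^2\mu N^2\int\ot_K\psi^2=:-q,\]
and $q>0$ for $N$ large. By \eqref{Eq:Generic}, $a_j:=\int\vartheta\cos(2\pi Nx_j)\,dx\neq0$. We define
\[P:=P_0+\sum_j\mathcal Aw_j,\qquad P_0:=\sum_ja_j^{-1}\cos(2\pi Nx_j).\]

For $k\in(\mathbb Z/N\mathbb Z)^d$, let $H_k$ be the space of functions whose Fourier frequencies are congruent to $k$ modulo $N$. These spaces are preserved by $\mathcal A^{\pm1}$ and by multiplication by $\vartheta$. Moreover $H_k\star H_l=\{0\}$ if $k\neq l$. We have $1,P_0,\vartheta\in H_0$ and $w_j\in H_{e_j}+H_{-e_j}$. Since $\vartheta$ is even, this yields $\int P=0$, the formula for $V$, and
\[G=G_0+\delta^2\sum_j(\mathcal Aw_j)\star(\vartheta w_j),\qquad G_0\in H_0.\]
The function $G_0$ is constant on $Z$. For $z\in Z$,
\[(\vartheta w_j)(z-x)=\cos(2\pi z_j)(\vartheta w_j)(x)+\sin(2\pi z_j)(\vartheta\psi_N)(x)\sin(2\pi x_j).\]
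The last term is odd in $x$, while $\mathcal Aw_j$ is even. Hence $(\mathcal Aw_j)\star(\vartheta w_j)(z)=-q\cos(2\pi z_j)$, and
\[G(z)-G(0)=\delta^2q\sum_j\big(1-\cos(2\pi z_j)\big).\qedhere\]
\end{proof}

Fix a large even $N$ and any $\delta>0$ for which $\rho\geq0$. Set
\[2\kappa:=\min_{z\in Z\setminus\{0\}}G(z)-G(0),\qquad\Box_s:=[-s,s]^d,\qquad\Omega_s:=Z+\Box_s.\]
Given any $m$, time-dependent or stationary, write the resulting payoff as $F=\rho\star\theta=V+\e g$. For $\e$ small, Lemma \ref{Le:Stab} gives $\|\theta-\vartheta\|_\infty\leq C\e$. Thus
\begin{equation}\label{Eq:g}
|g|+|\n g|\leq C_1,
\end{equation}
with $C_1$ independent of $m$, $T$ and $\e$.

\begin{lemma}\label{Le:Gap}
There are $r\in(0,\frac1{8N})$ and $T_1>0$ with the following property for all small $\e$ and all $T_0\geq0$. If $m(t)(\Box_{3r})\geq1-r$ for $t\geq T_0$, then
\begin{equation}\label{Eq:Gap}
g(t,x)\geq g(t,y)+\kappa\qquad\text{for }x\in\Box_{3r},\ y\in\Omega_{3r}\setminus\Box_{3r},\ t\geq T_0+T_1.
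\end{equation}
The same holds, without the time variable, in the stationary case.
\end{lemma}
\begin{proof}
For $t\geq T_0$ we have $\|\rho\star m(t)-\rho\|_\infty\leq Cr$. Compare $\theta$ with $\ot_{K_N-\e\rho}$ by Lemma \ref{Le:Stab}, starting at time $T_0$, when they differ by $O(\e)$. With \eqref{Eq:Expansion}, this gives
\[\|g(t)+G\|_\infty\leq C(r+e^{-\gamma T_1}+\e)\qquad\text{for }t\geq T_0+T_1.\]
In the stationary case the exponential term is absent. Since $G$ is Lipschitz, it suffices to take $r$, $e^{-\gamma T_1}$ and $\e$ small compared with $\kappa$.
\end{proof}

We fix $r$ and $T_1$. We set $2b:=\delta(1-\cos(2\pi Nr))$ and $\mathsf d(x):=\mathrm{dist}(x,\Omega_r)$. Note that $V\leq\max V-2b$ outside $\Omega_r$.

\subsection{The ergodic system}
We show that the closed convex set $\overline{\mathcal C}=\{m\in\mathcal P(\T):m(\Box_{3r})\geq1-r\}$ is invariant under $\overline\Phi_\nu$ when $\e$ is small and
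\begin{equation}\label{Eq:nu}
0<\nu\leq\frac{r\sqrt b}{2\log(1/\e)}.
\end{equation}
Let $m\in\overline{\mathcal C}$ and let $(\lambda,\phi)$ be given by \eqref{Eq:Ground}. The form $\mathcal F[f]=\int2\nu^2|\n f|^2+(\lambda-F)f^2$ is non-negative, and for Lipschitz $\zeta$,
\begin{equation}\label{Eq:IMS}
\mathcal F[\zeta\phi]=2\nu^2\int|\n\zeta|^2\phi^2.
\end{equation}

Test $\mathcal F$ with a fixed function concentrated near $0$. For $\e$, and thus $\nu$, small, we get $\lambda\geq\max V-b/2$. We may also assume $C_1\e\leq b/2$. Then $\lambda-F\geq b$ outside $\Omega_r$, and $\lambda-F\geq-b$ everywhere. The function $\zeta=\exp(\sqrt b\,\mathsf d/(2\nu))$ satisfies $2\nu^2|\n\zeta|^2\leq\frac b2\zeta^2\mathbf 1_{\T\setminus\Omega_r}$. So \eqref{Eq:IMS} gives $\int_{\T\setminus\Omega_r}\zeta^2\phi^2\leq2$, and by \eqref{Eq:nu},
\begin{equation}\label{Eq:Agmon}
\int_{\T\setminus\Omega_{2r}}\phi^2\leq2e^{-r\sqrt b/\nu}\leq2\e^2.
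\end{equation}

Next, let $z\in Z\setminus\{0\}$. Let $\zeta_z$ be a cut-off function equal to $1$ on $z+\Box_{2r}$ and supported in $z+\Box_{3r}$. Since $V$ is $Z$-periodic, \eqref{Eq:Gap} gives $F(x)\geq F(x+z)+\kappa\e$ on $\Box_{3r}$. By \eqref{Eq:IMS} and \eqref{Eq:Agmon},
\[0\leq\mathcal F[(\zeta_z\phi)(\cdot+z)]\leq\mathcal F[\zeta_z\phi]-\kappa\e\int\zeta_z^2\phi^2\leq C\e^2-\kappa\e\int_{z+\Box_{2r}}\phi^2.\]
Thus $\int_{\T\setminus\Box_{2r}}\phi^2\leq C\e\leq r$ for $\e$ small, which proves the invariance.

Lemma \ref{Le:Fixed} provides a solution with $\overline m\in\overline{\mathcal C}$, under \eqref{Eq:nu} and for $\nu=0$. By \eqref{Eq:Gap}, the restriction of its payoff to $Z$ has a strict maximum at $0$. Its translates by $Z$ are therefore $N^d\geq2^d$ solutions with distinct densities of fishes.

\subsection{The time-dependent system}
Let $T_0:=2+(d+2\osc V+2)/b$, $T_2:=T_0+T_1$ and
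\[\mathcal C:=\big\{m\in\mathscr C^0([0,T];\mathcal P(\T)):\ m(t)(\Box_{3r})\geq1-r\text{ for }t\in[T_0,T]\big\}.\]
Fix $m\in\mathcal C$, with payoff $F$. Let $J(X)=\int_0^T\big(F(t,X)-\frac12|\dot X|^2\big)dt$, and let $U(x)$ be the supremum of $J$ over paths issued from $x$. By \eqref{Eq:Lip}, $U$ is $L$-Lipschitz. We write $\Box:=\Box_{1/(2N)}$.

\begin{lemma}\label{Le:Trap}
There is $a>0$ such that the following holds for all small $\e$, all $T\geq1/\e$ and all $m\in\mathcal C$. Let $X$ be an $L$-Lipschitz path with $\mathrm{dist}(X(0),\Box)\leq a/(2L)$. If $X(t)\notin\Box_{2r}$ for some $t\in[T_0,T]$, then $J(X)\leq U(X(0))-a$.
\end{lemma}
\begin{proof}
Let $\mathsf p:\T\to\Box$ be the folding map. It acts on each coordinate as the $2/N$-periodic function equal to $s$ on $[-\frac1{2N},\frac1{2N}]$ and to $\frac1N-s$ on $[\frac1{2N},\frac3{2N}]$. It is well defined because $N$ is even. Let $\mathsf q$ be $\mathsf p$ followed by the projection onto $\Box_r$. Both maps are $1$-Lipschitz, $V\circ\mathsf p=V$, and $|\mathsf p-\mathsf q|=\mathsf d$.

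The quotient $(\cos(2\pi Nr)-\cos(2\pi Ns))/(s-r)$ has a positive lower bound on $(r,\frac1{2N}]$. Hence $V\circ\mathsf q-V\geq2c_1\mathsf d$ for some $c_1>0$. By \eqref{Eq:g}, at all times,
\begin{equation}\label{Eq:Early}
F(t,\mathsf px)-F(t,x)\geq-2C_1\e,\qquad F(t,\mathsf qx)-F(t,x)\geq2c_1\mathsf d(x)-2C_1\e.
\end{equation}
For $t\geq T_2$ and $\e$ small we have moreover
\begin{equation}\label{Eq:Late}
F(t,\mathsf qx)-F(t,x)\geq c_1\mathsf d(x)+\kappa\e\,\mathbf 1_{x\notin\Box}.
\end{equation}
If $x\in\Box$, this follows from $|\mathsf qx-x|=\mathsf d(x)$ and $|\n g|\leq C_1$. If $x\in\Omega_{3r}\setminus\Box$, it follows from \eqref{Eq:Gap}. In the remaining case $\mathsf d(x)\geq2r$, and it follows from \eqref{Eq:Early}.

Set $3a:=\min\big(1,\kappa/2,c_1r^2/(2L)\big)$, and take $\e$ so small that $2C_1\e T_2\leq a$ and $\e T_2\leq\frac12$. There are two cases.

\emph{The path avoids $\Omega_r$ on $[0,T_0]$.} On this interval, replace it with the path that goes to $0$ in unit time, waits there, and goes to $X(T_0)$ in unit time. This raises $J$ by at least $2bT_0-2\osc V-d-2C_1\e T_0\geq1\geq a$.

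\emph{There is $t_0\leq T_0$ with $X(t_0)\in\Omega_r$.} Let $Y=\mathsf pX$ on $[0,t_0]$ and $Y=\mathsf qX$ on $[t_0,T]$. This path is continuous, and $|\dot Y|\leq|\dot X|$. By \eqref{Eq:Early} and \eqref{Eq:Late},
\[J(Y)-J(X)\geq c_1\int_{t_0}^T\mathsf d(X)\,dt+\kappa\e\,\big|\{t\geq T_2:X(t)\notin\Box\}\big|-a.\]
If $X$ leaves $\Omega_{2r}$ after $t_0$, the $L$-Lipschitz function $\mathsf d(X)$ rises from $0$ to at least $r$. The first term is then at least $c_1r^2/(2L)\geq3a$. Otherwise $X$ stays in one cube $z+\Box_{2r}$ after $t_0$, and $z\neq0$ by assumption. The second term is then $\kappa\e(T-T_2)\geq\kappa/2\geq3a$.

Either way, $J(Y)\geq J(X)+2a$. Since $|Y(0)-X(0)|\leq2\,\mathrm{dist}(X(0),\Box)\leq a/L$, we conclude that $U(X(0))\geq U(Y(0))-a\geq J(X)+a$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Th:Dichotomy}]
Let $m_0$ be a smooth density supported within distance $a/(2L)$ of the corner $x_*=(\frac1{2N},\dots,\frac1{2N})$ of $\Box$. Let $T\geq1/\e$, $\nu>0$ and $m\in\mathcal C$. Let $u$ be the value function for the payoff $F$, and let $X$ be the optimal diffusion with initial law $m_0$. The paths of $\widetilde X=X-\sqrt{2\nu}B$ are $L$-Lipschitz.

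Since $F$ is uniformly Lipschitz in space, removing the noise changes the expected payoff of a given control process by at most $C\sqrt{\nu T^3}$. We apply this to the optimal control and to deterministic controls, and find
\[\mathbb E\big[U(X_0)-J(\widetilde X)\big]\leq C\sqrt{\nu T^3}.\]
The integrand is non-negative. By Lemma \ref{Le:Trap} and Markov's inequality, for $t\in[T_0,T]$,
\[\mathbb P(X_t\notin\Box_{3r})\leq\frac Ca\sqrt{\nu T^3}+\frac{2d\nu T}{r^2}.\]
This is at most $r$ if $\nu T^3\leq c$ with $c$ small. So $\mathcal C$ is invariant under $\Phi_\nu$, and Lemma \ref{Le:Fixed} gives a solution with $m\in\mathcal C$ for $0\leq\nu\leq cT^{-3}$.

For each $z\in\{0,\frac1N\}^d$, the point $x_*$ is a corner of $z+\Box$, and $K_N$ and $\vartheta$ are invariant under translation by $z$. The same argument thus gives a solution with the same initial data and with $m$ in the translate of $\mathcal C$ by $z$. By \eqref{Eq:Gap}, its payoff at time $T$, restricted to $Z$, has a strict maximum at $z$. These $2^d$ solutions therefore have distinct densities of fishes.
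\end{proof}

\subsection{Proof of Theorem \ref{Th:NonUnique}}
Every smooth $\theta>0$ equals $\ot_K$ for $K:=\theta-\mu\Delta\theta/\theta$. We first choose an even $\theta$ for which \eqref{Eq:Q2} takes a negative value and $K$ satisfies the required sign condition.

\paragraph{The case $d=1$}
Take an even function $\zeta\in\mathscr C_c^\infty(-1,1)$, with $\zeta\geq0$ and $\zeta\not\equiv0$. The function $e^s(1-s)$ is at most $1$ and tends to $-\infty$ as $s\to+\infty$. After multiplying $\zeta$ by a large constant, we may thus assume $I:=\int_{\mathbb R}e^\zeta(1-\zeta)\zeta'^2<0$. On $(-\frac12,\frac12)$, let $w=\zeta(\cdot/\ell)$ and $\theta=\ell^{-3/2}e^w$. For $\ell$ small,
\begin{gather*}
Q_K[w]=\mu I\ell^{-5/2}+O(\ell^{-2})<0,\\
\int K=\int\theta-\mu\int w'^2\geq\ell^{-3/2}-O(\ell^{-1})>0.
\end{gather*}

\paragraph{The case $d\geq2$}
It is enough to work on $\mathbb T^2$ and to extend all functions trivially in the other variables. Let $\Gamma$ be even and smooth on $\mathbb T^2\setminus\{0\}$, equal to $\log(1/|x|)$ for $|x|\leq\frac14$, and with values in $[0,2]$ elsewhere. Let $f$ be smooth, concave and non-decreasing on $[0,\infty)$, with $f(s)=s$ on $[0,e^3]$ and $f$ constant near infinity. For $R>2$ set
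\[\theta=A+Rf(\Gamma/R),\qquad w=\min\big(3,\log_+(\Gamma/R)\big),\]
where $A>0$ is fixed so that $A^2>\mu\sup_{x\neq0}|\Delta\Gamma|$. Then $\theta$ is smooth and $w$ is Lipschitz. By the concavity of $f$, we have $\mu\Delta\theta<A^2\leq\theta^2$, so $K>0$.

The function $w$ is supported in $\{|x|\leq e^{-R}\}$. In the variable $s=\Gamma/R$, formula \eqref{Eq:Q2} reads
\[Q_K[w]=2\pi\mu\int_1^{e^3}\Big(\frac{s+A/R}{s^2}-\frac{\log s}s\Big)ds+O(R^2e^{-2R}).\]
As $R\to\infty$, this tends to $2\pi\mu(3-\frac92)<0$.

\paragraph{Conclusion}
In both cases, the strict inequalities persist when a small multiple of $\sum_j\cos(2\pi x_j)$ is added to $\theta$. We may therefore also assume \eqref{Eq:Generic}. Theorem \ref{Th:Dichotomy} then gives multistable pairs $(K_N,\rho)$, where $\rho=1+\delta P$ and $\delta$ is arbitrarily small.

It remains to bring the kernel close to $\rho_0$. For an integer $l\geq2$, let
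\[\chi_l:=\rho_0\star\big(l^d\mathbf 1_{\Box_{1/(2l)}}\big),\qquad\rho_l:=\chi_l\,\rho(l\cdot).\]
The average of the translates of $\chi_l$ by $(l^{-1}\mathbb Z/\mathbb Z)^d$ is identically $1$. Hence $\rho_l$ is admissible, and $\rho_l\star f=\rho(l\cdot)\star f$ for every $1/l$-periodic function or measure $f$. Consequently, if $(u,m,\theta)$ is a solution for the data $(K_N,\rho,\e,T)$, then
\[(u,m,l^2\theta)(l^2t,lx)\]
is a solution for $(K_{Nl},\rho_l,l^2\e,T/l^2)$, with the same $\mu$ and $\nu$. Here a measure is lifted to a $1/l$-periodic probability measure. The same holds for \eqref{Erg}, with $\overline\lambda$ multiplied by $l^2$.

This scaling preserves $\e T$ and the sign conditions on $K$. So $(K_{Nl},\rho_l)$ is multistable, with other constants $\e_1$ and $c$ in Definition \ref{De:Multi}. Taking $l$ large and then $\delta$ small completes the proof.\qed

\section{Proof of Theorem \ref{Th:LongTime}}
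Let $v=u-\overline u-\overline\lambda(T-t)$. By \eqref{Eq:Lip}, $\|\overline u\|_\infty$ and $\osc v(t)$ are bounded independently of $T$ and $\nu$. The comparison principle gives
\begin{equation}\label{Eq:Comparison}
\|v(t)\|_\infty\leq\|\overline u\|_\infty+\|\rho\|_2\int_t^T\|\theta(\tau)-\ot\|_2\,d\tau.
\end{equation}

\begin{proof}[Proof of the averaged estimates]
Assume \eqref{A} or \eqref{B}. There is $t_0\geq1$, independent of $m$, $T$ and $\nu$, such that $\theta_-\leq\theta(t)\leq\theta_+$ for $t\geq t_0$. Under \eqref{A}, this follows by comparison with the equation $a'=a(\min K-\e_\rho-a)$. Under \eqref{B}, we use the barriers \eqref{Eq:Barrier} with equality.

For $t_0\leq t_1<t_2\leq T$, Proposition \ref{Pr:Mono} and Lemma \ref{Le:LL} yield
\begin{equation}\label{Eq:Energy}
c\int_{t_1}^{t_2}\|\theta-\ot\|_2^2\leq C\|\theta(t_1)-\ot\|_2^2+\e\Big[\int v\,d(m-\overline m)\Big]_{t_1}^{t_2}.
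\end{equation}
The right-hand side is bounded, and so is the contribution of $[0,t_0]$ by \eqref{Eq:Bounds}. This proves the first estimate of item 1. The second follows from \eqref{Eq:Comparison} and the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of the exponential estimates]
Let $\nu>0$. Constants may now depend on $\nu$ and $\e$, and $\sigma>0$ may decrease from line to line. We first prove that
\begin{equation}\label{Eq:mTurnpike}
\|m(t)-\overline m\|_{\mathcal M}\leq C\big(e^{-\sigma t}+e^{-\sigma(T-t)}\big).
\end{equation}
Under \eqref{C}, this is contained in Proposition \ref{Pr:Contraction}.

Assume \eqref{A} or \eqref{B}. The drift $\n u$ is bounded by $L$, so the Gaussian upper bound for the transition density \cite{Aronson} gives $m(t)\leq C$ for $t\geq1$. Also, $\overline m$ is proportional to $e^{\overline u/\nu}$, so it is bounded above and away from zero. Let
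\[n=\frac m{\overline m}-1,\qquad H=\int\overline m\,n^2,\qquad\mathcal E=\|\theta-\ot\|_2^2+\|\n v\|_2^2+H.\]
Then $\mathcal E\leq C$ on $[t_0,T]$. We have $\overline m\,\partial_tn=\n\cdot(\nu\overline m\n n-m\n v)$ and $\int\overline m\,n=0$. The inequalities of Young and Poincar\'e give, for $t\geq t_0$,
\begin{equation}\label{Eq:H}
H'+cH\leq C\|\n v\|_2^2,\qquad\Big|\int v\,d(m-\overline m)\Big|\leq C\mathcal E.
\end{equation}
By the last sentence of Lemma \ref{Le:LL}, we may add $\frac\e2\int_{t_1}^{t_2}\!\int\overline m|\n v|^2$ to the left-hand side of \eqref{Eq:Energy}. Together with \eqref{Eq:H}, this gives
\[\int_{t_1}^{t_2}\mathcal E\leq C\big(\mathcal E(t_1)+\mathcal E(t_2)\big).\]

Thus $\Psi(s)=\int_s^{T-s}\mathcal E$ satisfies $\Psi\leq-C\Psi'$ and $\Psi\leq C$ on $[t_0,T/2]$, whence $\Psi(s)\leq Ce^{-2\sigma s}$. For $t_0+1\leq t\leq T-t_0$, the first inequality in \eqref{Eq:H} implies
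\[\|m(t)-\overline m\|_{\mathcal M}^2\leq H(t)\leq C\int_{t-1}^t\mathcal E\leq C\,\Psi\big(\min(t-1,T-t)\big).\]
For the remaining times we use $\|m(t)-\overline m\|_{\mathcal M}\leq2$. This proves \eqref{Eq:mTurnpike}.

We may assume $\sigma<\min(\gamma,\omega)$. Lemma \ref{Le:Stab} transfers \eqref{Eq:mTurnpike} to $\|\theta(t)-\ot\|_\infty$, and \eqref{Eq:Comparison} then shows that $v$ is bounded. Finally,
\[-\partial_tv-\nu\Delta v-\tfrac12\n(u+\overline u)\cdot\n v=\rho\star(\theta-\ot),\qquad v(T)=-\overline u.\]
Duhamel's formula and Lemma \ref{Le:Mixing} give
\begin{align*}
\osc v(t)&\leq2e^{-\omega(T-t)}\osc\overline u+4\int_t^Te^{-\omega(\tau-t)}\|\theta(\tau)-\ot\|_\infty d\tau\\
&\leq C\big(e^{-\sigma t}+e^{-\sigma(T-t)}\big).\qedhere
\end{align*}
\end{proof}

\end{document}
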